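\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{{\rm Re}\,}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}

\begin{document}
\title[]{Spectra of elliptic differential operators on closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all sequences $\{\lambda_j\}\subset\C$ that occur, with algebraic multiplicities, as the spectrum of an elliptic differential operator of order $m$ in a vector bundle over a closed manifold of dimension $n$. When $p=n/m$ is not an integer, the only restriction is $\#\{j:|\lambda_j|\leq r\}=O(r^p)$. When $p$ is an integer, there is exactly one more: $\sum_{1\leq|\lambda_j|\leq r}\lambda_j^{-p}=c\log r+O(1)$, where $c=0$ if $n$ is odd. We also prove that every sequence with counting function $O(r^{1/2})$, and so every finite set, is the spectrum of a {\it scalar} elliptic operator of second order on the circle.
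\end{abstract}

\maketitle

\begin{center}
{\it 2020 Mathematics subject classification: 58J50, 35P20, 47A10, 34A55}
\end{center}

\section{Introduction}
For integers $n,m\geq1$, we consider the eigenvalue problem
\begin{equation}\label{problem}
Au=\lambda u,\qquad u\in C^\infty(M,\mathcal E),\quad\lambda\in\C,
\end{equation}
where $M$ is a closed manifold of dimension $n$, $\mathcal E$ is a complex vector bundle over $M$, and $A$ is a differential operator of order $m$ with smooth coefficients. We assume only that $A$ is {\it elliptic}, that is, its principal symbol is invertible at every nonzero real covector. We regard $A$ as an operator in $L^2$ whose domain is the Sobolev space $W^m$. Our aim is to describe all possible spectra of \eqref{problem}.

By a {\it sequence} $\Lambda=\{\lambda_j\}$ we mean a family of complex numbers, with repetitions allowed, whose counting function
$$N_\Lambda(r)=\#\{j:|\lambda_j|\leq r\}$$
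is finite for every $r$. It may be finite or empty, and we number it by nondecreasing modulus. We say that {\it $A$ has spectrum $\Lambda$} if $A-z$ is invertible for $z\notin\Lambda$ and each $\lambda\in\Lambda$ is an eigenvalue whose algebraic multiplicity is the number of its occurrences in $\Lambda$.

The following facts are classical; see \cite{Seeley,Shubin,Sj}.
\begin{theorem}\label{known}
Let $A$ be as in \eqref{problem}.
\begin{enumerate}
\item[(I)] The spectrum of $A$ is either $\C$ or a sequence.
\item[(II)] If $A$ is self-adjoint, then its spectrum satisfies Weyl's law $N_\Lambda(r)\sim Cr^{n/m}$ with $C>0$.
\item[(III)] There are operators $A$ with empty spectrum, and others with spectrum $\C$.
\end{enumerate}
\end{theorem}

\begin{definition}
{\rm Let $p=n/m$. A sequence $\Lambda$ is {\it $(n,m)$-admissible} if
\begin{equation}\label{cond1}
N_\Lambda(r)=O(r^p)\quad\text{as }r\to\infty
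\end{equation}
and if, in the case that $p$ is an integer, there is $c\in\C$ such that
\begin{equation}\label{cond2}
\sum_{1\leq|\lambda_j|\leq r}\lambda_j^{-p}=c\log r+O(1),\qquad\text{with $c=0$ when $n$ is odd.}
\end{equation}}
\end{definition}

We proceed in the following order. Section \ref{nec_sect} shows that every discrete spectrum is admissible. In Section \ref{entire_sect} we estimate an entire function built from the eigenvalues of a Dirac operator on a torus. In Section \ref{pencil_sect} we use it to construct an operator pencil with any given $(n,1)$-admissible spectrum. This pencil has a nonlocal term, and the coefficient of its spectral parameter is not invertible. Sections \ref{block_sect} and \ref{main_sect} remove these two defects, and we obtain our main result.

\begin{theorem}\label{main}
A sequence $\Lambda$ is the spectrum of an elliptic differential operator of order $m$, in a vector bundle over a closed manifold of dimension $n$, if and only if $\Lambda$ is $(n,m)$-admissible. The manifold and the bundle can be chosen to depend only on $n$, and the manifold can be chosen connected and flat.
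\end{theorem}

If the dimension and the order are left free, we get the following.
\begin{corollary}
A subset of $\C$ is the spectrum of an elliptic differential operator of positive order, in a vector bundle over a closed manifold, if and only if it is $\C$ or its counting function is bounded by a polynomial.
\end{corollary}

For example, the primes form the spectrum of a first order elliptic system on the two-dimensional torus, and so do the nontrivial zeros of the Riemann zeta function. Neither is possible on the circle, or for a self-adjoint elliptic operator in any dimension. The sequence $\{j^{1/n}\}_{j\geq1}$ is the spectrum of a first order elliptic operator in dimension $n$ exactly when $n$ is even.

The operators in Theorem \ref{main} are systems. In Section \ref{scalar_sect} we show, by a separate argument, that scalar operators suffice when $(n,m)=(1,2)$.
\begin{theorem}\label{scalar}
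Let $N_\Lambda(r)=O(r^{1/2})$. Then there exist $\varepsilon>0$ and a complex-valued, real-analytic function $U$ on $\R/2\pi\Z$ such that
$$A=-\varepsilon e^{-2ix}\frac{d^2}{dx^2}+U(x)$$
has spectrum $\Lambda$. In particular, every finite set, with any multiplicities, is the spectrum of a scalar elliptic operator on the circle.
\end{theorem}

We do not settle the corresponding problem for scalar operators with $n\geq2$, or for a manifold given in advance.

We end the Introduction with an account of earlier work.

The spectral theory of non-self-adjoint elliptic operators goes back to Carleman, Keldysh and Agmon; see the survey \cite{Sj}. Seeley \cite{Seeley} observed that the spectrum can be empty or the whole plane. Agranovich and Markus \cite{AM} gave conditions on the principal symbol under which $N_\Lambda(r)$ has exact order $r^{n/m}$, and Bordeaux Montrieux and Sj\"ostrand \cite{BMS} proved Weyl asymptotics almost surely for suitable random perturbations. The necessity half of Theorem \ref{main} is essentially known. Indeed, \eqref{cond1} follows from Weyl's inequalities, and \eqref{cond2} comes from the form of Connes' trace theorem due to Kalton, Lord, Potapov and Sukochev \cite{KLPS}. The new assertion is that there are no other restrictions.

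In the inverse direction, Colin de Verdi\`ere \cite{CdV} showed that in dimension at least three one can prescribe finitely many of the lowest positive eigenvalues of the Laplacian by choosing the metric, and Dahl \cite{Dahl} obtained a related result for Dirac operators. These theorems concern a finite part of the spectrum. We know of no earlier description of the possible full spectra of \eqref{problem}. For abstract operators more is known. Baranov and Yakubovich \cite{BY} described, in terms of partial fraction expansions of entire functions, the self-adjoint operators whose spectrum can be removed by a singular perturbation of rank one; see also \cite{Baranov} for normal operators. Such perturbations are not differential operators.

Sections \ref{entire_sect} and \ref{pencil_sect} use the partial fraction mechanism of \cite{BY}, in the form of a Grushin problem \cite{SZ}. The main new step is Theorem \ref{block}: on suitable manifolds, every smoothing operator of finite rank is {\it exactly} a block of the inverse of an elliptic differential operator. The last step combines the conjugation behind Seeley's example with Gromov's convex integration \cite{EM,Gromov}. The proof of Theorem \ref{scalar} adapts the linear integral equation of Fokas and Ablowitz \cite{FA}.

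\section{Properties of the eigenvalues}\label{nec_sect}
In this section, we record two facts about sequences and then prove that discrete spectra are admissible.

First, admissibility is preserved by the maps $\lambda\mapsto t\lambda+z_0$ with $t>0$, $z_0\in\C$. This is clear for dilations and for \eqref{cond1}. For \eqref{cond2}, the differences $(\lambda_j+z_0)^{-p}-\lambda_j^{-p}=O(|\lambda_j|^{-p-1})$ are summable over large $j$, and the terms with $\bigl||\lambda_j|-r\bigr|\leq|z_0|$ contribute $O(N_\Lambda(2r)r^{-p})=O(1)$. Since $A$ can be replaced by $tA+z_0$, {\it we assume from now on that $0\notin\Lambda$}. Then \eqref{cond1} means that $|\lambda_j|^{-p}=O(1/j)$.

The second fact is a standard way of balancing a series.
\begin{lemma}\label{balance}
Let $S\subset\C^d$ be a nonempty finite set with sum zero, and let $\sum|t_j|^2<\infty$, $t_j\in\C$. Then there are $x_j\in S$ such that the partial sums of $\sum t_jx_j$ are bounded.
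\end{lemma}
\begin{proof}
Given the partial sum $y_{j-1}$, choose $x_j\in S$ with $\Re\langle y_{j-1},t_jx_j\rangle\leq0$. Then $|y_j|^2\leq|y_{j-1}|^2+|t_j|^2\max_{x\in S}|x|^2$.
\end{proof}

For completeness, we prove the necessity in Theorem \ref{main} directly, for vector bundles; compare \cite{KLPS}. The facts about singular values and determinants that we use are in \cite{Simon}.

\begin{theorem}\label{necessary}
If the operator $A$ in \eqref{problem} has spectrum $\Lambda$, then $\Lambda$ is $(n,m)$-admissible.
\end{theorem}
\begin{proof}
Let $\Delta\geq0$ be a connection Laplacian in $\mathcal E$, with orthonormal eigensections $e_j$ and eigenvalues $\delta_j$. Then $1+\delta_j\asymp j^{2/n}$. Since $A^{-1}:L^2\to W^m$ is bounded, the singular values of $A^{-1}$ are $O(j^{-1/p})$. Weyl's inequality gives
$$|\lambda_j|^{-j}\leq|\lambda_1\cdots\lambda_j|^{-1}\leq C^j(j!)^{-1/p},$$
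and this proves \eqref{cond1}.

Suppose that $p$ is an integer. Then $T=A^{-p}$ is a classical pseudodifferential operator of order $-n$, so that $\|Te_j\|\leq C/j$. Put $t_j=\langle Te_j,e_j\rangle$ and $\tau_j=\lambda_j^{-p}$, with $\tau_j=0$ after the end of a finite sequence. The leading term of the heat trace expansion \cite{GS} is
$$\Tr(Te^{-t\Delta})=-\frac\kappa2\log t+O(1)\quad\text{as }t\downarrow0,\qquad\kappa=(2\pi)^{-n}\int_{S^*M}\tr\sigma_A(x,\xi)^{-p},$$
where $\sigma_A$ is the principal symbol. As $\sigma_A(x,-\xi)^{-p}=(-1)^n\sigma_A(x,\xi)^{-p}$, we have $\kappa=0$ for odd $n$. Take $t=J^{-2/n}$ with $J$ a large integer. Because $t_j=O(1/j)$, both $\sum_{j\leq J}|t_j|(1-e^{-t\delta_j})$ and $\sum_{j>J}|t_j|e^{-t\delta_j}$ are bounded. Hence
\begin{equation}\label{diag}
\sum_{j\leq J}t_j=\frac\kappa n\log J+O(1).
\end{equation}

Next, consider the entire function
$$f(w)={\det}_2(I-wT)=\prod_j(1-w\tau_j)e^{w\tau_j}.$$
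The compressions of $T$ to ${\rm span}\{e_1,\dots,e_L\}$ converge to $T$ in the Hilbert--Schmidt norm. Applying Hadamard's inequality to them, we get
$$\log|f(w)|\leq\sum_j\bigl(\log\|e_j-wTe_j\|+\Re(wt_j)\bigr).$$
Let $|w|=J$. For $j>J$ the $j$th term is at most $\frac12|w|^2\|Te_j\|^2\leq CJ^2/j^2$, and for $j\leq J$ we have $\log\|e_j-wTe_j\|\leq\log(1+CJ/j)$. Thus,
$$\log|f(w)|\leq\Re\Bigl(w\sum_{j\leq J}t_j\Bigr)+CJ.$$
The same estimate for the diagonal operator with entries $\tau_j$, which has the same $f$, gives this bound with $\tau_j$ in place of $t_j$. We average the smaller of the two bounds over $|w|=J$. Since $f(0)=1$, we obtain
$$0\leq-\frac J\pi\Bigl|\sum_{j\leq J}(t_j-\tau_j)\Bigr|+CJ.$$
So \eqref{diag} holds for $\tau_j$ too.

Finally, let $J=\lfloor r^p\rfloor$. The terms $\tau_j$ with $j\leq J$ and $|\lambda_j|>r$ contribute at most $1$ in modulus. Those with $j>J$ and $|\lambda_j|\leq r$ contribute at most $\sum_{J<j\leq CJ}C/j=O(1)$. This proves \eqref{cond2} with $c=\kappa/m$.
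\end{proof}

\section{Growth of an entire function}\label{entire_sect}
In this section, we construct an entire function $E$, with simple zeros on finitely many rays, that dominates the canonical products of suitably normalized admissible sequences. The constants $C,C_1,C_2,\dots$ of this section are positive and depend only on $n$.

Let $\alpha=(\alpha_1,\dots,\alpha_n)$ with $\alpha_i=2^{i/(n+1)}$. For distinct $k,k'\in\Z^n$ of length $O(r)$, the number
$$|k+\alpha|^2-|k'+\alpha|^2=|k|^2-|k'|^2+2(k-k')\cdot\alpha$$
is a nonzero algebraic integer in a field of degree $n+1$. Its conjugates are $O(r^2)$ and its norm is a nonzero integer, so its modulus is at least $C^{-1}r^{-2n}$. Hence the numbers $|k+\alpha|$, $k\in\Z^n$, are distinct, and if we list them as $0<\rho_1<\rho_2<\cdots$, then
\begin{equation}\label{rho}
\rho_{j+1}-\rho_j\geq C^{-1}\rho_{j+1}^{-2n-1},\qquad\#\{j:\rho_j\leq r\}=\omega_nr^n+O(r^{n-1}).
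\end{equation}
Here $\omega_n$ is the volume of the unit ball. Partial summation gives
\begin{equation}\label{rhosum}
\sum_{\rho_j\leq r}\rho_j^{-n}=n\omega_n\log r+O(1),\qquad\sum_{\rho_j>r}\rho_j^{-n-1}=O(1/r).
\end{equation}

For $|a|\leq\frac12$ and an even integer $q\geq2n+2$, we let
$$G(w)=1-aw^n+\overline aw^{q-n}-w^q=(1-aw^n)(1-b(w)),$$
where $b(w)=w^{q-n}(w^n-\overline a)/(1-aw^n)$ is a Blaschke product of degree $q$. So $G$ has $q$ simple zeros, all on the unit circle. From $|b(w)|\leq|w|$ in the unit disk and $w^q\overline{G(1/\overline w)}=-G(w)$ we get
\begin{equation}\label{G1}
|G(w)|\geq\tfrac12\bigl|1-|w|\bigr|\max(1,|w|)^{q-1},\qquad w\in\C.
\end{equation}
For $|w|\leq\frac12$ we have $|G(w)e^{aw^n}-1|\leq C|w|^{n+1}$ and $|G(w)|\geq\frac14$, and therefore
\begin{equation}\label{G2}
\log|G(w)e^{aw^n}|\geq-C|w|^{n+1},\qquad|w|\leq\tfrac12.
\end{equation}
The product
\begin{equation}\label{E_def}
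E(z)=\prod_{j=1}^\infty G(z/\rho_j)\exp(az^n/\rho_j^n)
\end{equation}
is thus an entire function. Its zeros are simple and form the set
$$Z=\{\zeta\rho_j:G(\zeta)=0,\ j\geq1\}.$$

\begin{lemma}\label{fractions}
There is a choice of $q$, depending only on $n$, with the following property. Let $|a|\leq\frac12$, and let $\Lambda$ be a sequence with $N_\Lambda(r)\leq r^n$ for all $r>0$ and
\begin{equation}\label{normal}
\Bigl|\sum_{|\lambda_j|\leq r}\lambda_j^{-n}-n^2\omega_na\log r\Bigr|\leq1\quad\text{for all large }r.
\end{equation}
Then there is an entire function $F$ whose zeros, with multiplicities, form $\Lambda$, and such that
\begin{equation}\label{pf}
\frac{F(z)}{E(z)}=\sum_{\mu\in Z}\frac{c_\mu}{z-\mu},\qquad c_\mu=O\bigl(|\mu|e^{-|\mu|^n}\bigr).
\end{equation}
\end{lemma}
\begin{proof}
Let $F(z)=\prod_j\Phi(z/\lambda_j)$, where $\Phi(u)=(1-u)\exp(u+\cdots+u^n/n)$. We have $\log|\Phi(u)|\leq C|u|^{n+1}$ for $|u|\leq1$, and $\log|\Phi(u)|\leq\frac1n\Re u^n+C|u|^{n-1/2}$ for $|u|\geq1$. Since $N_\Lambda(r)\leq r^n$, partial summation shows that
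$$\sum_{|\lambda_j|\leq r}(r/|\lambda_j|)^{n-1/2}+\sum_{|\lambda_j|>r}(r/|\lambda_j|)^{n+1}\leq Cr^n.$$
Together with \eqref{normal}, this gives
\begin{equation}\label{F_up}
\log|F(z)|\leq n\omega_n\Re(az^n)\log r+C_1r^n\quad\text{for large }r=|z|.
\end{equation}

Now let $r=|z|$ be large, and equal either to some $\rho_i$ or to some $\frac12(\rho_i+\rho_{i+1})$. In the first case let $E_r$ be the product \eqref{E_def} without its $i$th factor, and in the second case let $E_r=E$. We write $\sum'$ for a sum over those $j$ with $\rho_j\leq2r$ and $\rho_j\neq r$. We use \eqref{G2} for $\rho_j>2r$, and \eqref{G1} for the other factors. By \eqref{rhosum},
\begin{align*}
\log|E_r(z)|\geq{}&n\omega_n\Re(az^n)\log r-Cr^n-{\sum}'\log\frac{4r}{|r-\rho_j|}\\
&+(q-1)\,\#\{j:\rho_j\leq r/2\}\log2.
\end{align*}
By \eqref{rho}, an interval of length one in $[0,2r+1]$ contains at most $Cr^{n-1}$ of the $\rho_j$, and $|r-\rho_j|\geq C^{-1}r^{-2n-1}$ whenever $\rho_j\neq r$. Hence
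$${\sum}'\log\frac{4r}{|r-\rho_j|}\leq Cr^{n-1}\log r+Cr^{n-1}\sum_{1\leq l\leq r}\log\frac{4r}l\leq Cr^n,$$
and so
$$\log|E_r(z)|\geq n\omega_n\Re(az^n)\log r+\bigl(C_2(q-1)-C_3\bigr)r^n.$$
None of the constants depends on $q$. We fix $q$ so that $C_2(q-1)\geq C_1+C_3+1$. Then \eqref{F_up} yields
\begin{equation}\label{ratio}
|F(z)/E_r(z)|\leq e^{-r^n}.
\end{equation}

At $\mu=\zeta\rho_i\in Z$ we have $E'(\mu)=\rho_i^{-1}G'(\zeta)e^{a\zeta^n}E_{\rho_i}(\mu)$. So \eqref{ratio} gives the stated bound for $c_\mu=F(\mu)/E'(\mu)$. It also shows that $F/E\to0$ uniformly on the circles $|z|=\frac12(\rho_i+\rho_{i+1})$, and the residue theorem on these circles gives the expansion in \eqref{pf}.
\end{proof}

\section{A pencil with prescribed eigenvalues}\label{pencil_sect}
In this section, we realize an $(n,1)$-admissible sequence as the spectrum of a linear pencil on the torus $\T^n=(\R/2\pi\Z)^n$.

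Let $T(z):\mathcal X\to\mathcal Y$ be a holomorphic family of bounded operators between Hilbert spaces. Its {\it multiplicity} at $z_0$ is the dimension of $\mathcal O(\mathcal Y)/T\mathcal O(\mathcal X)$, where $\mathcal O$ denotes germs of holomorphic functions at $z_0$. We say that $T$ {\it has spectrum $\Lambda$} if $T(z)$ is invertible for $z\notin\Lambda$ and its multiplicities are those of $\Lambda$.

The multiplicity is additive for direct sums, and is not changed by invertible holomorphic factors on either side. Consequently, it is not changed by passing to the Schur complement of an invertible diagonal block. For a square matrix it is the order of the zero of the determinant, by the Smith normal form. If $A$ in \eqref{problem} has discrete spectrum, then splitting off the range of a Riesz projection shows that the multiplicity of $A-z:W^m\to L^2$ is the algebraic multiplicity.

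\begin{theorem}\label{pencil}
Let $\Lambda$ be $(n,1)$-admissible. In a trivial bundle over $\T^n$ there exist a first order elliptic differential operator $A_1$, a constant matrix $B_1$ and a finite rank operator $K$ with smooth kernel such that
$$T_1(z)=A_1+K-zB_1:W^1\to L^2$$
has spectrum $\Lambda$. The rank of the bundle, and a bound for the rank of $K$, depend only on $n$.
\end{theorem}
\begin{proof}
Fix anticommuting Hermitian matrices $\gamma_0,\dots,\gamma_n$ with $\gamma_i^2=I$, of some size $2\nu$, and let
$$D=\sum_{l=1}^n\gamma_l\Bigl(-i\frac\partial{\partial x_l}+\alpha_l\Bigr).$$
On $e^{ik\cdot x}\C^{2\nu}$, the operator $D$ is a Hermitian matrix that has square $|k+\alpha|^2$ and anticommutes with $\gamma_0$. So the eigenvalues of $D$ are $\pm\rho_j$, each of multiplicity $\nu$.

Let $\epsilon_1,\dots,\epsilon_\nu$ be the standard basis of $\C^\nu$. We apply Lemma \ref{balance} to $t_j=\lambda_j^{-n}$ and the vectors $\epsilon_s-\nu^{-1}(\epsilon_1+\cdots+\epsilon_\nu)$. This splits $\Lambda$ into sequences $\Lambda_1,\dots,\Lambda_\nu$, each satisfying \eqref{cond2} with the constant $c/\nu$. For $t\geq1$ we have $N_{t\Lambda_s}(r)\leq C_\Lambda(r/t)^n$ for all $r>0$, and
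$$\sum_{\lambda\in t\Lambda_s,\ |\lambda|\leq r}\lambda^{-n}=t^{-n}\Bigl(\frac c\nu\log r-\frac c\nu\log t+O(1)\Bigr),\qquad r\geq t,$$
uniformly in $t$. Thus, after a dilation, we may assume that all $\Lambda_s$ satisfy the hypotheses of Lemma \ref{fractions} with the same $a$. Let $F_s$ and $c_{\mu,s}$ be given by that lemma, and choose $d_{\mu,s}$ with $d_{\mu,s}^2=c_{\mu,s}$.

If $n$ is odd, then $a=0$. So for every $n$ the polynomial $G$ is even, with zeros $\pm\zeta_1,\dots,\pm\zeta_{q/2}$. The elliptic operator
$$H=\zeta_1D\oplus\cdots\oplus\zeta_{q/2}D$$
has an orthonormal basis of eigenfunctions $e_{\mu,s}$, where $\mu\in Z$ is the eigenvalue and $1\leq s\leq\nu$. Each $e_{\mu,s}$ is a constant vector times $e^{ik\cdot x}$ with $|k+\alpha|=|\mu|$. Hence, by \eqref{pf}, the functions
$$f_s=\sum_{\mu\in Z}d_{\mu,s}e_{\mu,s},\qquad g_s=\sum_{\mu\in Z}\overline{d_{\mu,s}}\,e_{\mu,s}$$
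are smooth. Let $h_1,\dots,h_\nu$ be an orthonormal basis of $\ker(D-\rho_1)$. With inner products linear in the first variable, we define
$$T_1(z)=\begin{pmatrix}H-z&\sum_s\langle\,\cdot\,,h_s\rangle f_s\\[2pt]\sum_s\langle\,\cdot\,,g_s\rangle h_s&D-\rho_1\end{pmatrix}.$$
This pencil has the required form, with $A_1=H\oplus(D-\rho_1)$.

Let $H_s$ be the restriction of $H$ to the closed span of $\{e_{\mu,s}\}_{\mu\in Z}$. Then $T_1(z)$ is the direct sum of the invertible part of $D-\rho_1$ and the $\nu$ pencils
$$\begin{pmatrix}H_s-z&f_s\\\langle\,\cdot\,,g_s\rangle&0\end{pmatrix}.$$
Near a point outside $Z$, the Schur complement of $H_s-z$ is
$$-\langle(H_s-z)^{-1}f_s,g_s\rangle=F_s(z)/E(z).$$
Near $\mu_0\in Z$, we take instead the Schur complement of the restriction of $H_s-z$ to $e_{\mu_0,s}^\perp$. It is a $2\times2$ matrix, with
$$\det\begin{pmatrix}\mu_0-z&d_{\mu_0,s}\\d_{\mu_0,s}&\sum_{\mu\neq\mu_0}\dfrac{c_{\mu,s}}{z-\mu}\end{pmatrix}=\frac{\mu_0-z}{E(z)}F_s(z).$$
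In both cases we obtain $F_s$ times a holomorphic function without zeros. So the $s$th pencil has spectrum $\Lambda_s$, and $T_1$ has spectrum $\Lambda$.
\end{proof}

\section{Finite rank operators are blocks of elliptic inverses}\label{block_sect}
In this section, we choose the manifold and show how to express $K$ through differential operators.

For $n=1,2$, let $M_n=\T^n$. For $n\geq3$, write $x=(x_1,x_2,x_3,x')\in\T^n$ and consider the commuting involutions
$$x\mapsto(x_1+\pi,-x_2,-x_3,-x'),\qquad x\mapsto(-x_1,x_2+\pi,\pi-x_3,x').$$
Each of them, and their product, translates one coordinate by $\pi$. So they generate a group of order four that acts freely by isometries, and we let $M_n$ be the quotient. (The manifold $M_3$ is that of Hantzsche and Wendt.) No nonzero constant $1$-form is invariant under the group. Hence
\begin{equation}\label{b1}
\text{for $n\geq3$, there is no nonzero harmonic $1$-form on $M_n$.}
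\end{equation}
Also, every $M_n$ is flat and connected, and has Euler characteristic zero.

\begin{definition}
{\rm An operator between sections of vector bundles over $M_n$ is a {\it block} if it equals $YQ^{-1}X$, where $X$ and $Y$ are smooth bundle maps and $Q:W^1\to L^2$ is an invertible first order elliptic differential operator between two bundles.}
\end{definition}

Composing a block with a bundle map gives a block. Sums and products of blocks are blocks too, as one sees from the operators
$$\begin{pmatrix}Q_1&0\\0&Q_2\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}Q_1&-X_1Y_2\\0&Q_2\end{pmatrix}.$$

\begin{theorem}\label{block}
Every finite rank operator with smooth kernel on $M_n$ is a block.
\end{theorem}
\begin{proof}
Such an operator is a finite sum of operators $Y\mathcal IX$, where $X,Y$ are bundle maps and $\mathcal I$ sends a scalar function $f$ to the constant function $\int_{M_n}f$. So it is enough to prove that $\mathcal I$ is a block.

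Suppose that $n\geq3$. On complex differential forms $u=u_0+\cdots+u_n$, where $u_j$ has degree $j$, define the elliptic operator
$$Qu=(d-d^*)u+u-u_1.$$
Since $d-d^*$ is skew-adjoint, $\Re\langle Qu,u\rangle=\|u-u_1\|^2$. Thus $Qu=0$ forces $u=u_1$ and $du_1=d^*u_1=0$, and so $u=0$ by \eqref{b1}. The same argument applies to $Q^*$. Hence $Q$ is invertible.

Let $Qu=f$, where $f$ is a smooth form of degree zero. The components of degrees $0$ and $1$ of this equation are
$$u_0-d^*u_1=f,\qquad du_0=d^*u_2.$$
Exact and coexact forms are orthogonal, so $du_0=0$ and $u_0$ is constant. Integrating the first equation gives ${\rm vol}(M_n)\,u_0=\int f$. Hence $\mathcal I$ is a block.

Suppose that $n\leq2$. It suffices to find a block of the form
\begin{equation}\label{rankone}
f\mapsto\varphi_1\int f\varphi_2,\qquad\varphi_1,\varphi_2\geq0\text{ smooth and not identically zero}.
\end{equation}
Indeed, the operator $(1+\Delta)^{-1}$ on functions is a block, because $(d+d^*+i)(d+d^*-i)=1+\Delta$. Composing \eqref{rankone} with it on both sides replaces $\varphi_j$ by $(1+\Delta)^{-1}\varphi_j$. These two functions are strictly positive by the strong maximum principle, and we divide by them to get $\mathcal I$.

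For $n=1$, let $Q=\frac d{dx}+1$. For $0<y<x<2\pi$, the kernel of $Q^{-1}$ is $e^{y-x}/(1-e^{-2\pi})$. If $\chi_1,\chi_2\geq0$ are nonzero smooth functions supported in $(\pi,2\pi)$ and $(0,\pi)$ respectively, then $\chi_1Q^{-1}\chi_2$ has the form \eqref{rankone}.

For $n=2$, let $P$ be the operator $\overline\partial$ in a Hermitian holomorphic line bundle of degree one over $\T^2$. By the Riemann--Roch theorem and Serre duality, $P$ is surjective and its kernel is spanned by one section $e$, which we normalize in $L^2$. So $P^*$ is injective with range $e^\perp$. It follows that the elliptic operator
$$Q(u,v)=(Pu,\,u+P^*v)$$
is invertible: the first component determines $u$ up to a multiple of $e$, and the second then determines this multiple and $v$. If $Q(u,v)=(0,fe)$, then $u=e\int f|e|^2$. Taking the pointwise inner product with $e$ gives \eqref{rankone} with $\varphi_1=\varphi_2=|e|^2$.
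\end{proof}

\section{Construction of the operator: Proof of Theorem \ref{main}}\label{main_sect}
In this section, we turn the pencil of Theorem \ref{pencil} into an eigenvalue problem of the form \eqref{problem}.

For a first order differential operator $L$, define the bundle map $\sigma(\eta)$, complex linear in the complex covector $\eta$, by $[L,\phi]=\sigma(d\phi)$. Then
\begin{equation}\label{gauge}
e^{z\phi}Le^{-z\phi}=L-z\sigma(d\phi).
\end{equation}

\begin{lemma}\label{phi}
If $L$ is a first order elliptic operator on $M_n$, then there is $\phi\in C^\infty(M_n,\C)$ such that $\sigma(d\phi)$ is invertible at every point.
\end{lemma}
\begin{proof}
We use the following case of Gromov's theorem on open ample differential relations; see \cite[\S2.4]{Gromov} or \cite[Theorem 18.4.1]{EM}. Let $\mathcal R\subset T^*M\otimes\C$ be open. Suppose that for all $x\in M$, $\eta\in T_x^*M\otimes\C$ and $\xi\in T_x^*M\setminus\{0\}$, every connected component of $\{t\in\C:\eta+t\xi\in\mathcal R\}$ has convex hull $\C$. If $\mathcal R$ has a continuous section, then it has a section $d\phi$ with $\phi$ smooth.

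We take $\mathcal R=\{\eta:\sigma(\eta)\text{ is invertible}\}$. By ellipticity, the polynomial $t\mapsto\det\sigma(\eta+t\xi)$ has nonzero leading coefficient. So the set of $t$ above is the complement of a finite set, and the hypothesis on convex hulls holds. Since $M_n$ is connected and has Euler characteristic zero, it has a real $1$-form without zeros. This is a section of $\mathcal R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The necessity is Theorem \ref{necessary}. Conversely, let $\Lambda$ be admissible, and recall that we may assume $0\notin\Lambda$.

Suppose that $m=1$, and let $T_1(z)=A_1+K-zB_1$ be given by Theorem \ref{pencil}. Vector-valued functions on $\T^n$ are the same as sections of a bundle over $M_n$, whose fiber at a point is the direct sum of the fibers at its preimages. So we can regard $T_1$ as a pencil on $M_n$. There $A_1$ is again an elliptic differential operator, $B_1$ is a bundle map, and $K$ has finite rank and a smooth kernel. By Theorem \ref{block}, $K=YQ^{-1}X$. Let
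$$L=\begin{pmatrix}A_1&Y\\-X&Q\end{pmatrix},\qquad B_2=\begin{pmatrix}B_1&0\\0&0\end{pmatrix}.$$
Then $L$ is a first order elliptic differential operator. The Schur complement of $Q$ in $L-zB_2$ is $T_1(z)$, so $L-zB_2$ has spectrum $\Lambda$.

Choose $\phi$ as in Lemma \ref{phi}. After multiplying $\phi$ by a large constant, we may assume that the bundle map $B=B_2+\sigma(d\phi)$ is invertible. Let $A=B^{-1}L$. This is a first order elliptic differential operator from a bundle to itself, and by \eqref{gauge},
$$A-z=B^{-1}e^{z\phi}(L-zB_2)e^{-z\phi}.$$
Hence $A$ has spectrum $\Lambda$. Since $K$ is a sum of $2\nu$ operators of rank at most one, all the bundles used depend only on $n$.

Suppose that $m\geq2$. We claim that there are roots $\mu_j$, with $\mu_j^m=\lambda_j$, which form an $(n,1)$-admissible sequence. For any choice of the roots, $\mu_j^{-n}=O(1/j)$. If $m$ divides $n$, then $\mu_j^{-n}=\lambda_j^{-p}$, and the claim follows from \eqref{cond2}. Otherwise, changing the root multiplies $\mu_j^{-n}$ by an arbitrary element of the group $S=\{\zeta^{-n}:\zeta^m=1\}$. This group is nontrivial, so its sum is zero, and by Lemma \ref{balance} we can make the partial sums of $\sum\mu_j^{-n}$ bounded. This proves the claim.

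Let $A$ be the first order operator with spectrum $\{\mu_j\}$ constructed above. Then $A^m$ is elliptic of order $m$. It has spectrum $\Lambda$, by the spectral mapping theorem for the compact operator $A^{-1}$.
\end{proof}

\section{Proof of Theorem \ref{scalar}}\label{scalar_sect}
We first construct a differential equation near infinity with prescribed Stokes multipliers, by an integral equation of the kind introduced in \cite{FA}.

\begin{lemma}\label{stokes}
Let $s$ be an entire function of exponential type with $s(0)=0$. Then there exist $R>0$ and a function $V$, holomorphic in $|w|>R$, such that for every $k\in\C$ the monodromy matrix $\mathcal M$ of
\begin{equation}\label{ode}
\psi''(w)-V(w)\psi(w)=k^2\psi(w)
\end{equation}
along a circle $|w|=R_1>R$ satisfies $\tr\mathcal M=2-4\pi^2s(k)s(-k)$.
\end{lemma}
\begin{proof}
We have $|s(t)|\leq C|t|e^{\tau|t|}$ for some $C,\tau>0$. Put $R=\tau+2C$. For $\theta\in\R$, let
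$$\ell_\theta=e^{-i\theta}(0,\infty),\qquad\Omega_\theta=\{w:|w|>R,\ |\arg w-\theta|<\pi/3\}.$$
For $w\in\Omega_\theta$, define an operator on the bounded continuous functions on $\ell_\theta$ by
\begin{equation}\label{K_def}
(\mathcal Kg)(k)=\int_{\ell_\theta}\frac{s(t)e^{-2tw}}{k+t}\,g(t)\,dt.
\end{equation}
For $k,t\in\ell_\theta$ we have $|k+t|\geq|t|$ and $\Re(2tw)\geq|t||w|$. So $\|\mathcal K\|\leq C/(|w|-\tau)<\frac12$, and $g_\theta=(I+\mathcal K)^{-1}1$ is holomorphic in $w$. The formula $g_\theta=1-\mathcal Kg_\theta$ extends $g_\theta(k,w)$ holomorphically to all $k$ outside the closed ray $-e^{-i\theta}[0,\infty)$.

Let $\mathcal L_k=\partial_w^2-2k\partial_w$. For any function $g$ of $w$,
$$\mathcal L_k(e^{-2tw}g)=e^{-2tw}\mathcal L_tg-2(k+t)\,\partial_w(e^{-2tw}g).$$
Hence $h(k,w)=\mathcal L_kg_\theta(k,w)$ satisfies
\begin{equation}\label{h_eq}
h+\mathcal Kh=V,\qquad\text{where }V(w)=2\partial_w\int_{\ell_\theta}s(t)e^{-2tw}g_\theta(t,w)\,dt.
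\end{equation}
The function $h$ is bounded on $\ell_\theta$, because $|k/(k+t)|\leq1$ there. Since $V$ does not depend on $k$, the invertibility of $I+\mathcal K$ gives $h=Vg_\theta$ on $\ell_\theta$. By \eqref{h_eq}, the same then holds for the other values of $k$. Thus
$$\psi_\theta(k,w)=e^{-kw}g_\theta(k,w)$$
solves \eqref{ode}. Let $k\notin e^{-i\theta}\R$. As $w\to\infty$ along $\arg w=\theta$, we have $g_\theta(\pm k,w)\to1$ and $\partial_wg_\theta(\pm k,w)\to0$. So the Wronskian of $\psi_\theta(k,\cdot)$ and $\psi_\theta(-k,\cdot)$ is $2k$, and these solutions form a basis.

Next, we fix $w$ and vary $\theta$, keeping $w\in\Omega_\theta$. The $j$th term of the Neumann series for $g_\theta(k,w)$ is
$$(-1)^j\int_{\ell_\theta^j}\frac{\prod_{l=1}^js(t_l)e^{-2t_lw}}{(k+t_1)(t_1+t_2)\cdots(t_{j-1}+t_j)}\,dt_1\cdots dt_j.$$
Substitute $t_l=u_lt_1$ with $u_l>0$ for $l\geq2$, and apply Cauchy's theorem in $t_1$. This shows that $g_\theta(k,w)$ does not change as long as $\ell_\theta$ does not cross $-k$. In particular, in the sector $|\arg(tw)|<\pi/3$ the function $g_\theta(t,w)$ is independent of $\theta$, and it is bounded and holomorphic in $t$. So $V$ is independent of $\theta$. As $\ell_{\theta+2\pi}=\ell_\theta$, it is single-valued in $|w|>R$.

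When $\theta$ increases and $\ell_\theta$ crosses $-k\neq0$, the solution $\psi_\theta(-k,\cdot)$ does not change. By the residue theorem in \eqref{K_def}, the solution $\psi_\theta(k,\cdot)$ changes to
$$\psi_\theta(k,\cdot)-2\pi i\,s(-k)\,\psi_\theta(-k,\cdot).$$
As $\theta$ increases by $2\pi$, the ray crosses each of $-k$ and $k$ once, and the basis $\psi_\theta(\pm k,\cdot)$ returns to its initial value. So $\mathcal M$ is conjugate to
$$\begin{pmatrix}1&2\pi i\,s(k)\\0&1\end{pmatrix}\begin{pmatrix}1&0\\2\pi i\,s(-k)&1\end{pmatrix}.$$
This gives the trace for $k\neq0$, and the case $k=0$ follows by continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{scalar}]
Adding a constant to $U$ translates the spectrum, so we may assume that $0\notin\Lambda$. Then $F(z)=\prod_j(1-z/\lambda_j)$ satisfies $F(0)=1$ and $\log|F(z)|\leq C|z|^{1/2}$. We claim that there is a function $s$ as in Lemma \ref{stokes} with
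\begin{equation}\label{factor}
\pi^2s(k)s(-k)=1-F(k^2).
\end{equation}
If $\Lambda$ is empty, take $s=0$. Otherwise, by the theorems of Hadamard and Jensen,
$$1-F(z)=\beta z^l\prod_j(1-z/z_j),\qquad l\geq1,\quad|z_j|^{-1/2}=O(1/j),$$
where the $z_j$ are numbered by nondecreasing modulus. Lemma \ref{balance} with $S=\{1,-1\}$ gives square roots $k_j$ of $z_j$ for which the partial sums of $\sum1/k_j$ are bounded. By Lindel\"of's theorem \cite[Chapter I]{Levin}, or by the estimates leading to \eqref{F_up} with $n=1$, the function
$$s(k)=\beta_1k^l\prod_j(1-k/k_j)e^{k/k_j},\qquad(-1)^l\pi^2\beta_1^2=\beta,$$
is of exponential type. It satisfies \eqref{factor}.

Let $V$ be given by Lemma \ref{stokes}, put $w=R_1e^{ix}$, and define
$$Au=w^{-1/2}\Bigl(\frac{d^2}{dw^2}-V(w)\Bigr)(w^{1/2}u)=-\frac{e^{-2ix}}{R_1^2}\Bigl(\frac{d^2u}{dx^2}+\frac u4\Bigr)-V(R_1e^{ix})u.$$
This operator has the required form. Because of the factor $w^{1/2}$, the monodromy matrix of $Au=zu$ over $0\leq x\leq2\pi$ is conjugate to $-\mathcal M$, where $z=k^2$. Since $\det\mathcal M=1$, the characteristic determinant of the periodic problem is
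$$\det(I+\mathcal M)=2+\tr\mathcal M=4-4\pi^2s(k)s(-k)=4F(z).$$
The eigenvalues of $A$, with algebraic multiplicities, are the zeros of this determinant \cite[\S2]{Naimark}. Hence $A$ has spectrum $\Lambda$.
\end{proof}

\begin{remark}
{\rm Taking powers of the operators in Theorem \ref{scalar}, and using Theorem \ref{necessary}, we get the following for every even $m$. A sequence $\Lambda$ is the spectrum of a scalar elliptic operator of order $m$ on the circle if and only if $N_\Lambda(r)=O(r^{1/m})$.}
\end{remark}

\end{document}
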